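\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand*{\defeq}{:=}
\newcommand*{\floor}[1]{\lfloor #1 \rfloor}
\newcommand*{\ceil}[1]{\lceil #1 \rceil}
\newcommand*{\dist}[1]{\lVert #1 \rVert}
\newcommand*{\xhat}{\widehat{x}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\one}{\mathbf{1}}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\gain}{gain}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\allowdisplaybreaks

\title{Proportional and Pareto-Optimal Allocation of Mixed Manna\\
with Tight Subsidy in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setlength{\parskip}{0.3em}

\begin{abstract}
We study how to divide $m$ indivisible goods and chores among $n$ agents with additive valuations and arbitrary weights, when subsidies may be paid to restore proportionality. If item values lie in $[-1,1]$, the worst-case total subsidy is $\tau(n) \defeq \floor{n^2/4}/n$. Garg, Sharma, and Wu (2026) proved this by a fixed-point argument. Their algorithm is polynomial only for constant $n$, and it does not guarantee Pareto-optimality on general instances. For unrestricted $n$, the best bound achieved in polynomial time was $n/3-1/6$, for goods alone or chores alone, with Pareto-optimality only for chores.

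We give a deterministic polynomial-time algorithm that, on every instance, finds an allocation that needs subsidy at most $\tau(n)$, is fractionally Pareto-optimal, and is proportional up to one item. The guarantee persists when the proportional shares are replaced by the agents' values in any given fractional allocation. We also obtain the exact worst-case subsidy for every pair $(n,m)$, and an ex-ante proportional lottery in which each agent's expected subsidy is at most $1/4$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose a set $M$ of $m$ indivisible items must be divided fairly and efficiently among $n$ agents. Agent $i$ has an additive valuation function $v_i$ and a weight $w_i>0$, and the weights add up to 1. An item may be a good for some agents and a chore for others, a setting known as \emph{mixed manna}. For instance, partners who dissolve a firm must split both its assets and its obligations, and their stakes need not be equal.

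An allocation $A=(A_1,\ldots,A_n)$ is \emph{proportional} (PROP) if $v_i(A_i)\ge w_iv_i(M)$ for all $i$. Indivisibility can make this impossible. In the \emph{PROP-subsidy} problem of Wu, Zhang, and Zhou \cite{wzz23}, every agent who falls short of her share is paid the difference, and we want the total payment to be small. Money is measured in units such that every item's value lies in $[-1,1]$. Define
\[
\tau(n)\defeq\begin{cases} n/4 & \text{if $n$ is even,}\\ n/4-1/(4n) & \text{if $n$ is odd,}\end{cases}
\qquad
\tau(n,m)\defeq\begin{cases} m(n-m)/n & \text{if } m\le n/2,\\ \tau(n) & \text{if } m>n/2.\end{cases}
\]
Then $\tau(n,m)\le\tau(n)$, and a standard example \cite{wzz23,gsw25} shows that this much subsidy can be necessary.

\begin{example}
\label{ex:lower}
Let $k\defeq\min(m,\floor{n/2})$, so that $\tau(n,m)=k(n-k)/n$. Take equal weights and identical valuations, with $k$ items of value $1$ and $m-k$ items of value $0$. In any allocation, at least $n-k$ agents get value $0$, and each of them must be paid $k/n$. If the $k$ items have value $-1$ instead, the $j\le k$ agents who receive them must be paid $k-jk/n\ge k(n-k)/n$ in total.
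\end{example}

For equal weights, subsidy $\tau(n)$ suffices \cite{wzz23,wxz25}. For arbitrary weights, polynomial-time algorithms achieved $(n-1)/2$ \cite{wzz23} and then $n/3-1/6$ \cite{wz24}, when the items are all goods or all chores.

We also want the allocation to be efficient. It is \emph{Pareto-optimal} (PO) if no other allocation helps one agent without hurting another, and \emph{fractionally Pareto-optimal} (fPO) if not even a fractional allocation does so. For chores, Garg, Sharma, and Wu \cite{gsw25} showed how to compute an fPO allocation with subsidy at most $n/3-1/6$ in polynomial time. They point out that their reduction to identical valuations breaks down for goods.

More recently, the same authors \cite{gsw26} used the Knaster--Kuratowski--Mazurkiewicz theorem to prove that every mixed manna instance has an allocation that needs subsidy at most $\tau(n)$ and is proportional up to one item (PROP1). To find an allocation with this subsidy, they enumerate up to $(m+1)^{\binom{n}{2}}$ candidates, which takes polynomial time for constant $n$. They also obtain subsidy $\tau(n)+\tau(k)+\eps$ when there is a constant number $k$ of distinct valuations. Their allocations are fPO for a class of \emph{canonical} instances, but, as they note, their reduction to this class does not establish PO or fPO for the original instance. This leaves two questions. Can the tight bound be achieved in polynomial time? Is it always compatible with fPO?

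\subsection{Our Contribution}

We answer both questions positively with a single algorithm. For every mixed manna instance with arbitrary weights, it computes in polynomial time an allocation that is fPO and PROP1 and needs subsidy at most $\tau(n,m)$ (Theorem~\ref{thm:main}). By Example~\ref{ex:lower}, this bound cannot be lowered for any $n$ and $m$. Table~\ref{tab:results} compares it with earlier results.

\begin{table}[htb]
\centering
\begin{tabular}{lllll}
\toprule
& Items & Subsidy & Polynomial time & fPO guarantee\\
\midrule
\cite{wzz23} & goods or chores & $(n-1)/2$ & yes & none\\
\cite{wz24} & goods or chores & $n/3-1/6$ & yes & none\\
\cite{gsw25} & chores & $n/3-1/6$ & yes & yes\\
\cite{gsw26} & mixed manna & $\tau(n)$ & for constant $n$ & canonical instances\\
This paper & mixed manna & $\tau(n,m)\le\tau(n)$ & yes & yes\\
\bottomrule
\end{tabular}
\caption{Guarantees for the PROP-subsidy problem with arbitrary weights.}
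\label{tab:results}
\end{table}

Our proof gives two further guarantees. First, it uses nothing specific to proportionality. Given \emph{any} fractional allocation, such as a competitive equilibrium or a record of existing ownership, we can find an integral fPO allocation and compensate everyone who is worse off, at a total cost of at most $\tau(n,m)$. Second, the average subsidy of one quarter per agent can be made to hold for each agent separately. We construct a lottery over fPO and PROP1 allocations that is proportional in expectation, and in which every agent's expected subsidy is at most $1/4$ (Theorem~\ref{thm:bobw}).

Like \cite{gsw25}, we compute an fPO fractional allocation, simplify the rounding problem by a reduction, and then round. The roundings of \cite{wz24,gsw25} cut a forest into small trees and treat these separately. We round all items together, using three ingredients.
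\begin{enumerate}
\item \textbf{Reduction}: A chore shared by $d$ agents is replaced by $d-1$ exemptions from it. All values in the resulting rounding problem are positive.
\item \textbf{Layered rounding}: We use the lottery of Budish, Che, Kojima, and Milgrom \cite{bckm13}. For every agent and every value threshold, it rounds the amount she holds above the threshold to an adjacent integer. We show that this costs each agent at most $1/4$ in expectation, which settles the case of even $n$.
\item \textbf{Rebalancing}: For odd $n$, a parity argument saves another $1/(4n)$, provided that the fractional allocation maximizes a weighted welfare whose coefficients are within a factor of $5/2$ of each other. We move towards such an allocation, and show that the saving is also available whenever we have to stop early. Three agents are treated separately.
\end{enumerate}
The exemption viewpoint and the lottery are known tools. What is new is the bound on the lottery's expected cost and the rebalancing argument.

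\subsection{Related Work}

\paragraph{Rounding Fractional Allocations.}
Rounding along each agent's sorted list of items goes back to Shmoys and Tardos \cite{st93} and underlies the utility guarantee of \cite{bckm13}; see \cite{bef22} for its history. Aziz, Freeman, Shah, and Vaish \cite{afsv24} used it to obtain lotteries that are fair ex ante and PROP1 ex post, and our Lemma~\ref{lem:close} is a variant of their argument. Lotteries for unequal weights are studied in \cite{agm23,hsv24,lltz26}. The correspondence between chores and goods with several copies is developed by Gafni, Huang, Lavi, and Talgam-Cohen \cite{ghlt23}.

\paragraph{PROP1 and Pareto-Optimality.}
Sandomirskiy and Segal-Halevi \cite{ss22} show that any fractional allocation of mixed manna can be weakly improved to an fPO allocation with an acyclic consumption graph. Aziz, Moulin, and Sandomirskiy \cite{ams20} round such an allocation to get PROP1 and PO in polynomial time, for arbitrary weights. We show that the tight subsidy bound can be added to these guarantees.

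\paragraph{EF-Subsidy.}
Halpern and Shah \cite{hs19} asked how much money is needed to make an allocation of goods envy-free (EF). For equal weights and additive valuations, one unit per agent is enough, both for goods \cite{bdnsv20} and for mixtures of goods and chores \cite{lms26}.

\section{Preliminaries}
\label{sec:prelims}

Let $[k]\defeq\{1,\ldots,k\}$. For $r\in\mathbb{R}$, let $r^+\defeq\max(0,r)$ and $r^-\defeq\max(0,-r)$, and let $\dist{r}\in[0,1/2]$ be the distance from $r$ to the nearest integer. We have $\dist{r+s}\le\dist{r}+\dist{s}$. All inputs to algorithms are rational, and running times are measured in the input's bit length. To \emph{compute a lottery} means to list its outcomes and their probabilities.

\subsection{Fair Division Instances and Allocations}

An \emph{instance} consists of agents $[n]$, items $[m]$, values $v_i(c)\in\mathbb{R}$, and positive weights $w_i$ that sum to 1. For $S\subseteq[m]$, let $v_i(S)\defeq\sum_{c\in S}v_i(c)$. The instance is \emph{bounded} if $|v_i(c)|\le1$ for all $i$ and $c$. The chores model of \cite{gsw25} is the case where all values are negative.

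A \emph{fractional allocation} is a matrix $x\in[0,1]^{n\times m}$ whose columns sum to 1. Agent $i$'s value in it is $v_i(x_i)\defeq\sum_cv_i(c)x_{i,c}$. The \emph{consumption graph} $G(x)$ joins agent $i$ to item $c$ whenever $x_{i,c}>0$. An item is \emph{shared} if it has at least two neighbors in $G(x)$. We identify an integral allocation with the partition $A=(A_1,\ldots,A_n)$ of the items that it describes. It is a \emph{rounding} of $x$ if $x_{i,c}>0$ whenever $c\in A_i$.

\subsection{Fairness and Subsidy}

The \emph{PROP-subsidy} of agent $i$ in $A$ is $(w_iv_i([m])-v_i(A_i))^+$, and the PROP-subsidy of $A$ is the sum of these amounts.

\begin{definition}
An integral allocation $A$ is \emph{within one item} of a fractional allocation $z$ if, for every agent $i$, either $v_i(A_i)\ge v_i(z_i)$, or $v_i(A_i\mathbin{\triangle}\{c\})\ge v_i(z_i)$ for some item $c$. Here $\triangle$ denotes symmetric difference. We call $A$ \emph{PROP1} if it is within one item of the allocation given by $z_{i,c}=w_i$.
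\end{definition}

\subsection{Pareto-Optimality}

A fractional allocation $y$ \emph{dominates} $x$ if $v_i(y_i)\ge v_i(x_i)$ for all $i$, with at least one strict inequality. An allocation, integral or not, is \emph{fPO} if no fractional allocation dominates it.

\section{Technical Overview}
\label{sec:overview}

Let $z$ be the fractional allocation that serves as the benchmark. For proportionality, $z_{i,c}=w_i$. We begin by making it efficient. The following statement is essentially known \cite{ss22,ams20}, and we include a short proof in Section~\ref{sec:fractional}.

\begin{theorem}
\label{thm:fractional}
Given an instance and a fractional allocation $z$, we can compute in polynomial time a fractional allocation $x$ such that
\begin{enumerate}
\item[(i)] $v_i(x_i)\ge v_i(z_i)$ for every agent $i$;
\item[(ii)] $x$ and all its roundings are fPO;
\item[(iii)] each shared item has positive value for all its neighbors in $G(x)$, or negative value for all of them;
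\item[(iv)] $G(x)$ is acyclic.
\end{enumerate}
\end{theorem}

By (iii), we can speak of \emph{shared goods} and \emph{shared chores}. The next definition lets us treat them alike. Each item $c$ issues $b_c$ tickets, and each neighbor of $c$ may receive at most one. A ticket will stand for the ownership of a good or for an exemption from a chore.

\begin{definition}[Ticket problem]
A \emph{ticket problem} consists of a bipartite graph $([n],C,E)$ between agents and items, values $u\in(0,1]^E$, and a vector $\xhat\in(0,1)^E$ such that $b_c\defeq\sum_i\xhat_{i,c}$ is a positive integer for each $c\in C$. (Such sums always range over edges of $E$.) An \emph{assignment} is a point of
\[
P\defeq\Big\{y\in[0,1]^E:\ \sum\nolimits_iy_{i,c}=b_c\text{ for all }c\in C\Big\}.
\]
For an assignment $y$, define $u_i(y)\defeq\sum_cu_{i,c}y_{i,c}$ and
\[
\eps_i(y)\defeq u_i(\xhat)-u_i(y),\qquad
\loss(y)\defeq\sum_{i=1}^n\eps_i(y)^+,\qquad
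\gain(y)\defeq\sum_{i=1}^n\eps_i(y)^-.
\]
An integral assignment $a$ is \emph{close} if, for every agent $i$, either $\eps_i(a)\le0$, or some edge $(i,c)$ has $a_{i,c}=0$ and $\eps_i(a)\le u_{i,c}$.
\end{definition}

\begin{theorem}
\label{thm:reduction}
Let $x$ be the allocation given by Theorem~\ref{thm:fractional} for a bounded instance. We can construct in polynomial time a ticket problem on a subgraph of $G(x)$, with $u_{i,c}=|v_i(c)|$ and $\sum_{e\in E}\dist{\xhat_e}\le m$, such that each integral assignment $a$ yields a rounding $A$ of $x$ with
\begin{equation}
\label{eq:reduction}
v_i(x_i)-v_i(A_i)=\eps_i(a)\quad\text{for all }i\in[n].
\end{equation}
If $a$ is close, then $A$ is within one item of $x$.
\end{theorem}
\begin{proof}
Let $C$ be the set of shared items, and let $E$ consist of the edges of $G(x)$ incident to $C$. For a shared good $c$, set $\xhat_{i,c}\defeq x_{i,c}$, so that $b_c=1$. For a shared chore $c$ with $d$ neighbors, set $\xhat_{i,c}\defeq1-x_{i,c}$, so that $b_c=d-1$. In both cases $\dist{\xhat_{i,c}}\le x_{i,c}$, which gives $\sum_e\dist{\xhat_e}\le m$.

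Given $a$, allocate each shared good to the unique neighbor who has a ticket for it, and each shared chore to the unique neighbor who does not. Unshared items stay with their owners. For both kinds of shared items, edge $(i,c)$ contributes $u_{i,c}(\xhat_{i,c}-a_{i,c})$ to $v_i(x_i)-v_i(A_i)$. This proves \eqref{eq:reduction}. If $a_{i,c}=0$, then $c$ is a good outside $A_i$ or a chore inside $A_i$. Hence, $v_i(A_i\mathbin{\triangle}\{c\})=v_i(A_i)+u_{i,c}$, which proves the last claim.
\end{proof}

In Section~\ref{sec:rounding}, we solve the ticket problem by a lottery.

\begin{theorem}
\label{thm:lottery}
For any ticket problem, we can compute in polynomial time a lottery over close integral assignments $a$ such that $\E[a]=\xhat$ and the following hold.
\begin{enumerate}
\item[(i)] $\E[\eps_i(a)^+]\le\frac14\max_cu_{i,c}$ for each agent $i$, where an empty maximum is $0$.
\item[(ii)] If $\sum_{e\in E}\dist{\xhat_e}\le k\le n/2$, then $\E[\loss(a)]\le k(n-k)/n$.
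\end{enumerate}
\end{theorem}

So some outcome has loss at most $n/4$. For odd $n$, a sharper bound on the expected loss cannot by itself give $\tau(n)$, as the following example shows.

\begin{example}
\label{ex:odd}
Three agents value two goods as follows.
\begin{center}
\begin{tabular}{ccc}
\toprule
& $c_1$ & $c_2$\\
\midrule
$v_1(\cdot)$ & $1$ & $0$\\
$v_2(\cdot)$ & $1$ & $1/10$\\
$v_3(\cdot)$ & $0$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
Let $x$ split $c_1$ equally between agents 1 and 2, and $c_2$ equally between agents 2 and 3. It maximizes $v_1+v_2+v_3/10$, so it is fPO. Consider any lottery with mean $x$. Agents 1 and 3 each fall short of their value in $x$ by $1/2$ with probability $1/2$. Agent 2 misses $c_1$ with probability $1/2$, and then falls short by at least $9/20$. The expected loss is therefore at least $29/40$, which exceeds $\tau(3)=2/3$.
\end{example}

In Section~\ref{sec:odd}, we get around this obstacle by giving up the requirement that the mean be $\xhat$.

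\begin{theorem}
\label{thm:odd}
For any ticket problem with an odd number $n$ of agents and an acyclic graph, we can compute in polynomial time a close integral assignment $a$ with $\loss(a)\le\tau(n)$.
\end{theorem}

Our main result follows from these four theorems.

\begin{theorem}
\label{thm:main}
Given a bounded instance and a fractional allocation $z$, we can compute in deterministic polynomial time an integral fPO allocation $A$ that is within one item of $z$ and satisfies
\[
\sum_{i=1}^n\big(v_i(z_i)-v_i(A_i)\big)^+\le\tau(n,m).
\]
In particular, we can compute an allocation that is fPO and PROP1 and has PROP-subsidy at most $\tau(n,m)\le\tau(n)$.
\end{theorem}
\begin{proof}
Compute $x$ and the ticket problem using Theorems~\ref{thm:fractional} and~\ref{thm:reduction}. If $m\le n/2$ or $n$ is even, let $a$ be an outcome of least loss in the lottery of Theorem~\ref{thm:lottery}. When $m\le n/2$, part (ii) with $k=m$ gives $\loss(a)\le\tau(n,m)$. When $m>n/2$ and $n$ is even, part (i) gives the same bound. In the remaining case, take $a$ from Theorem~\ref{thm:odd}.

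In all cases, $a$ is close and $\loss(a)\le\tau(n,m)$. The corresponding allocation $A$ is a rounding of $x$, so it is fPO. It is within one item of $x$, and $v_i(x_i)\ge v_i(z_i)$ for all $i$, so it is within one item of $z$. Finally, by \eqref{eq:reduction},
\[
\sum_{i=1}^n\big(v_i(z_i)-v_i(A_i)\big)^+\le\sum_{i=1}^n\big(v_i(x_i)-v_i(A_i)\big)^+=\loss(a)\le\tau(n,m).
\]
The statement about proportionality is the case $z_{i,c}=w_i$.
\end{proof}

Keeping the whole lottery gives a guarantee for each individual agent.

\begin{theorem}
\label{thm:bobw}
For any bounded instance, we can compute in polynomial time a lottery over integral allocations $A$, each of them fPO and PROP1, such that every agent $i$ has $\E[v_i(A_i)]\ge w_iv_i([m])$ and expected PROP-subsidy at most $\frac14\max_c|v_i(c)|$.
\end{theorem}
\begin{proof}
Take $z_{i,c}=w_i$ and apply Theorems~\ref{thm:fractional}, \ref{thm:reduction}, and~\ref{thm:lottery}. As above, each outcome is fPO and PROP1, and agent $i$'s subsidy in it is at most $\eps_i(a)^+$. Since $\E[a]=\xhat$, equation \eqref{eq:reduction} gives $\E[v_i(A_i)]=v_i(x_i)\ge w_iv_i([m])$.
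\end{proof}

\section{An Acyclic Pareto-Optimal Fractional Allocation}
\label{sec:fractional}

\begin{proof}[Proof of Theorem~\ref{thm:fractional}]
Consider the linear program
\begin{equation}
\label{eq:lp-welfare}
\begin{array}{cll}
\displaystyle\max_{x\in\mathbb{R}_{\ge0}^{n\times m}} & \displaystyle\sum_{i=1}^nv_i(x_i)\\[1.2em]
\text{where} & v_i(x_i)\ge v_i(z_i) & \forall i\in[n]\\[0.3em]
\text{and} & \sum_{i=1}^nx_{i,c}=1 & \forall c\in[m].
\end{array}
\end{equation}
Its feasible region is a polytope containing $z$, so we can find an optimal extreme point $x$ in polynomial time. Property (i) holds by feasibility.

An allocation dominating $x$ would be feasible and have a larger objective value, so $x$ is fPO. Suppose a rounding $y$ of $x$ is dominated by $y'$. Since $y_{i,c}=0$ whenever $x_{i,c}=0$, the matrix $x+\delta(y'-y)$ is a fractional allocation for small $\delta>0$. It dominates $x$, a contradiction. This proves (ii).

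If (iii) fails for a shared item $c$, then $c$ has distinct neighbors $i$ and $j$ with $v_i(c)\ge0\ge v_j(c)$. Unless both values are zero, moving a little of $c$ from $j$ to $i$ gives an allocation dominating $x$. If both are zero, we can move a little of $c$ in either direction without changing anyone's value, so $x$ is not an extreme point. This proves (iii).

Finally, suppose $G(x)$ has a cycle $i_1,c_1,i_2,\ldots,i_k,c_k,i_{k+1}=i_1$. By (iii), the values on its edges are nonzero. For each $j\in[k]$, move an amount $\delta_j$ of $c_j$ from $i_j$ to $i_{j+1}$, where $\delta_1=\delta$ and $\delta_j=\delta_{j-1}v_{i_j}(c_{j-1})/v_{i_j}(c_j)$ for $j\ge2$. The result is a fractional allocation for all small $\delta$ of either sign. Only agent $i_1$'s value can change, and the change is linear in $\delta$. Since $x$ is fPO, this change is zero. So $x$ is the midpoint of two distinct feasible points of \eqref{eq:lp-welfare}, a contradiction. This proves (iv).
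\end{proof}

\section{Low-Cost Rounding}
\label{sec:rounding}

This section proves Theorem~\ref{thm:lottery}. Fix a ticket problem. We describe how to round an arbitrary assignment $y$, because Section~\ref{sec:odd} will need the case $y\ne\xhat$.

\subsection{The Layered Lottery}

For $t\in(0,1]$, agent $i$'s \emph{layer} at height $t$ is the set of her edges of value at least $t$. Define
\[
K_i(y,t)\defeq\sum_{c:\,u_{i,c}\ge t}y_{i,c},\qquad
F_i(y)\defeq\int_0^1\dist{K_i(y,t)}\,dt.
\]
Thus, $K_i(y,t)$ counts her tickets in that layer, and $F_i(y)\in[0,1/2]$ measures how far these counts are from integers. Each agent has at most $|C|$ distinct nonempty layers, so all our integrals are finite sums. Since $u_{i,c}=\int_0^1\one[u_{i,c}\ge t]\,dt$, we have
\begin{equation}
\label{eq:layers}
u_i(y)=\int_0^1K_i(y,t)\,dt.
\end{equation}

\begin{lemma}[Budish, Che, Kojima, and Milgrom \cite{bckm13}]
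\label{lem:bckm}
Given $y\in P$, we can compute in polynomial time a lottery over integral assignments $a$ such that $\E[a]=y$ and every outcome satisfies
\begin{equation}
\label{eq:floor-ceil}
\floor{K_i(y,t)}\le K_i(a,t)\le\ceil{K_i(y,t)}\quad\text{for all }i\in[n]\text{ and }t\in(0,1].
\end{equation}
\end{lemma}
\begin{proof}
Let $Q$ be the set of all $a\in P$, integral or not, that satisfy \eqref{eq:floor-ceil}. It contains $y$ and is described by polynomially many constraints with integer right-hand sides. The agents' layers form a laminar family of subsets of $E$, i.e., any two are nested or disjoint. The sets of edges incident to the individual items form another laminar family. The incidence matrix of a union of two laminar families is totally unimodular \cite[Chapter~41]{sch03}, so $Q$ has integral vertices. By the algorithmic form of Carath\'eodory's theorem \cite[Section~6.5]{gls88}, we can express $y$ as a convex combination of at most $|E|+1$ vertices of $Q$ in polynomial time.
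\end{proof}

We call this a \emph{layered lottery} for $y$. Its outcomes are close even if $y$ gives some agents a little less than $\xhat$ does.

\begin{lemma}
\label{lem:close}
If $\eps_i(y)\le F_i(y)$ for all $i$, then every outcome $a$ of a layered lottery for $y$ is close.
\end{lemma}
\begin{proof}
Fix an agent $i$. If $a_{i,c}=1$ on all her edges, then $\eps_i(a)\le0$. Otherwise, let $(i,c)$ be her most valuable edge with $a_{i,c}=0$. For $t>u_{i,c}$, she has a ticket on every edge of the layer, so $K_i(a,t)\ge\ceil{K_i(y,t)}$. For $t\le u_{i,c}$, \eqref{eq:floor-ceil} gives $K_i(a,t)+1\ge\ceil{K_i(y,t)}$. Using \eqref{eq:layers} and $\ceil{r}\ge r+\dist{r}$, we get
\[
u_i(a)+u_{i,c}\ge\int_0^1\ceil{K_i(y,t)}\,dt\ge u_i(y)+F_i(y)\ge u_i(\xhat).\qedhere
\]
\end{proof}

\subsection{Bounding the Expected Loss}

All our bounds on expected loss come from the following inequality.

\begin{lemma}
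\label{lem:key}
Let $a$ be drawn from a layered lottery for $y$, and fix an agent $i$. Let $\sigma\defeq\Pr[\eps_i(a)>0]$ and $q\defeq\min(\sigma,1-\sigma)$. Then
\begin{equation}
\label{eq:key}
\E[\eps_i(a)^+]\le\sigma\,\eps_i(y)+(1-q)\int_0^1\min\big(q,\dist{K_i(y,t)}\big)\,dt.
\end{equation}
In particular,
\begin{align}
\E[\eps_i(a)^+]&\le(1+\eps_i(y))^2/4,\label{eq:square}\\
\E[\eps_i(a)^+]&\le\eps_i(y)^++F_i(y).\label{eq:linear}
\end{align}
\end{lemma}
\begin{proof}
Let $B$ be the event that $\eps_i(a)>0$, and let $Z_t\defeq K_i(y,t)-K_i(a,t)$. By \eqref{eq:layers}, we have $\eps_i(a)=\eps_i(y)+\int_0^1Z_t\,dt$. Hence,
\[
\E[\eps_i(a)^+]=\E[\eps_i(a)\one_B]=\sigma\,\eps_i(y)+\int_0^1\E[Z_t\one_B]\,dt.
\]
Fix $t$, and let $\theta\in[0,1)$ be the fractional part of $K_i(y,t)$. Then $\theta-1\le Z_t\le\theta$ and $\E[Z_t]=0$. Therefore,
\[
\E[Z_t\one_B]\le\sigma\theta\qquad\text{and}\qquad
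\E[Z_t\one_B]=-\E[Z_t(1-\one_B)]\le(1-\sigma)(1-\theta).
\]
One of these bounds is at most $\sigma(1-\sigma)=(1-q)q$: the first if $\theta\le1-\sigma$, and the second otherwise. Since both $\sigma$ and $1-\sigma$ are at most $1-q$, the smaller bound is also at most $(1-q)\min(\theta,1-\theta)=(1-q)\dist{K_i(y,t)}$. This proves \eqref{eq:key}.

The right side of \eqref{eq:key} is at most $\sigma(1+\eps_i(y)-\sigma)\le(1+\eps_i(y))^2/4$, which gives \eqref{eq:square}. Its two terms are at most $\eps_i(y)^+$ and $F_i(y)$, respectively, which gives \eqref{eq:linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lottery}]
Take a layered lottery for $y=\xhat$, and write $F_i\defeq F_i(\xhat)$. Since $\eps_i(\xhat)=0$, every outcome is close by Lemma~\ref{lem:close}. The integrand in \eqref{eq:key} is at most $q$, and it vanishes for $t>\max_cu_{i,c}$. As $q(1-q)\le1/4$, part (i) follows.

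Inequality \eqref{eq:key} also gives
\[
\E[\eps_i(a)^+]\le(1-q)\min(q,F_i)\le F_i(1-F_i).
\]
The last step is immediate if $q\ge F_i$. If $q<F_i$, it holds because $r\mapsto r(1-r)$ is increasing on $[0,1/2]$. By subadditivity of $\dist{\cdot}$, we have $F_i\le\sum_c\dist{\xhat_{i,c}}$. So, under the hypothesis of (ii), the average of the $F_i$ is at most $k/n\le1/2$. Since $r\mapsto r(1-r)$ is also concave, $\sum_iF_i(1-F_i)\le k(n-k)/n$.
\end{proof}

\section{Rounding for an Odd Number of Agents}
\label{sec:odd}

This section proves Theorem~\ref{thm:odd}. Throughout, $n$ is odd. Every item of a ticket problem has at least two neighbors, so the case $n=1$ is trivial. Sections~\ref{sec:parity}--\ref{sec:sum} handle $n\ge5$, and Section~\ref{sec:three} handles $n=3$. Only the latter case uses acyclicity.

\subsection{Exploiting Parity}
\label{sec:parity}

In Theorem~\ref{thm:lottery}, an agent can cost the full $1/4$ only if all her layer counts lie in $\mathbb{Z}+1/2$. An odd number of such counts cannot add up to an integer. The next lemma quantifies this.

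\begin{lemma}
\label{lem:parity}
If $n$ is odd and $r_1+\cdots+r_n$ is an integer, then $\sum_{i=1}^n\dist{r_i}\le(n-1)/2$.
\end{lemma}
\begin{proof}
Let $h_i$ be a point of $\mathbb{Z}+1/2$ nearest to $r_i$. Then $|r_i-h_i|=1/2-\dist{r_i}$. Since $n$ is odd, $\sum_ih_i\in\mathbb{Z}+1/2$. Hence, $n/2-\sum_i\dist{r_i}\ge|\sum_ir_i-\sum_ih_i|\ge1/2$.
\end{proof}

We will be able to apply this only to each agent's lower layers. So we need a bound on her cost that ignores the other layers.

\begin{lemma}
\label{lem:lower-layers}
Let $n\ge5$, $\mu\defeq(n-1)/(2n)$, and $\ell\in[2/5,1]$. Let $a$ be drawn from a layered lottery for $y$. Fix an agent $i$, and put $\eps\defeq\eps_i(y)$ and $D\defeq\frac1\ell\int_0^\ell\dist{K_i(y,t)}\,dt$. Then
\[
\E[\eps_i(a)^+]\le\mu^2+\frac Dn+\frac35\,\eps^+-\frac25\,\eps^-+\frac{\eps^2}4.
\]
\end{lemma}
\begin{proof}
Let $\sigma$ and $q$ be as in Lemma~\ref{lem:key}, and let $\kappa\defeq1/(n\ell)$. Then $\kappa\le1/2\le1-q$, so
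\[
(1-q)\min\big(q,\dist{K_i(y,t)}\big)\le(1-q-\kappa)\,q+\kappa\,\dist{K_i(y,t)}.
\]
Use this bound for $t\le\ell$, and the bound $(1-q)q$ for $t>\ell$. Since $\kappa\ell=1/n$, the second term of \eqref{eq:key} is at most
\[
(1-q)q-\frac qn+\frac Dn=\mu^2-(\mu-q)^2+\frac Dn.
\]
Since $q\le\sigma\le1-q$, the first term of \eqref{eq:key} satisfies
\[
\sigma\eps\le(1-q)\eps^+-q\eps^-=(1-\mu)\eps^+-\mu\eps^-+(\mu-q)|\eps|.
\]
Add the two bounds, and use $(\mu-q)|\eps|-(\mu-q)^2\le\eps^2/4$ and $\mu\ge2/5$.
\end{proof}

\subsection{Rebalancing the Assignment}
\label{sec:rebalance}

We now let some agents lose value, provided that others gain at least $5/2$ times as much. When no such trade remains, the agents' layers line up well enough for Lemma~\ref{lem:parity} to apply.

\begin{lemma}
\label{lem:rebalance}
We can compute in polynomial time an assignment $y^*$ such that $\loss(y^*)\le\frac25\gain(y^*)$ and, for some $\ell_1,\ldots,\ell_n\in[2/5,1]$,
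\begin{equation}
\label{eq:aligned}
\sum_{i=1}^n\frac1{\ell_i}\int_0^{\ell_i}\dist{K_i(y^*,t)}\,dt\le\frac{n-1}2.
\end{equation}
\end{lemma}
\begin{proof}
Let $y^*$ maximize over $P$ the function
\[
\Phi(y)\defeq\frac25\gain(y)-\loss(y)=\min_{\lambda\in[2/5,1]^n}\ \sum_{i=1}^n\lambda_i\big(u_i(y)-u_i(\xhat)\big).
\]
This is a linear program: maximize $\sum_ir_i$ subject to $y\in P$, $r_i\le-\eps_i(y)$, and $r_i\le-\frac25\eps_i(y)$. Since $\Phi(y^*)\ge\Phi(\xhat)=0$, we have $\loss(y^*)\le\frac25\gain(y^*)$.

By the minimax theorem, some $\lambda\in[2/5,1]^n$ satisfies
\[
\max_{y\in P}\sum_{i=1}^n\lambda_i\big(u_i(y)-u_i(\xhat)\big)=\Phi(y^*)\le\sum_{i=1}^n\lambda_i\big(u_i(y^*)-u_i(\xhat)\big).
\]
So $y^*$ maximizes $\sum_i\lambda_iu_i(y)$ over $P$.

Call an edge \emph{fractional} if $0<y^*_{i,c}<1$. All fractional edges of an item $c$ have the same weighted value $\lambda_iu_{i,c}$, since otherwise we could increase $\sum_i\lambda_iu_i(y^*)$ by shifting a small amount between two of them. Moreover, the entries of $y^*$ on these edges have an integer sum, because $b_c$ is an integer. Now fix $s\in(0,2/5]$, and consider
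\[
\sum_{i=1}^nK_i(y^*,s/\lambda_i)=\sum_{c\in C}\ \sum_{i:\,\lambda_iu_{i,c}\ge s}y^*_{i,c}.
\]
Each inner sum on the right includes all of $c$'s fractional edges or none of them, so it is an integer. Lemma~\ref{lem:parity} therefore gives $\sum_i\dist{K_i(y^*,s/\lambda_i)}\le(n-1)/2$.

Let $\ell_i\defeq2/(5\lambda_i)\in[2/5,1]$. If $s$ is uniform on $(0,2/5]$, then $s/\lambda_i$ is uniform on $(0,\ell_i]$. Averaging the last inequality over $s$ gives \eqref{eq:aligned}.
\end{proof}

The assignment $y^*$ may be too far from $\xhat$ to be useful. So we move from $\xhat$ towards $y^*$ and stop early if necessary.

\begin{lemma}
\label{lem:stop}
We can compute in polynomial time an assignment $y$ such that
\begin{equation}
\label{eq:invariants}
\loss(y)\le\tfrac25\gain(y),\qquad\gain(y)\le\tfrac14,\qquad\eps_i(y)\le F_i(y)\ \text{ for all }i,
\end{equation}
and at least one of the following holds:
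\begin{enumerate}
\item $\gain(y)=1/4$;
\item $\eps_j(y)=F_j(y)$ for some agent $j$;
\item $y=y^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\rho\in[0,1]$, let $y^\rho\defeq(1-\rho)\xhat+\rho y^*$. Then $\eps_i(y^\rho)=\rho\,\eps_i(y^*)$, so the first inequality of \eqref{eq:invariants} holds for every $\rho$. Choose the smallest $\rho$ for which $\gain(y^\rho)\ge1/4$, or $\eps_j(y^\rho)\ge F_j(y^\rho)$ for some $j$, or $\rho=1$. It exists because all these functions are continuous in $\rho$. Set $y\defeq y^\rho$.

If $\rho=0$, the other inequalities of \eqref{eq:invariants} hold because every $\eps_i(y)$ is zero. If $\rho>0$, they hold on $[0,\rho)$, and hence at $\rho$ by continuity. Together with the choice of $\rho$, this shows that one of the three alternatives holds.

It remains to compute $\rho$. For each layer, $K_i(y^\rho,t)$ is an affine function of $\rho$ with values in $[0,|C|]$. Its distance to the nearest integer is thus piecewise linear, with at most $2|C|+1$ breakpoints. So $F_i(y^\rho)$ is piecewise linear with $O(|C|^2)$ explicit rational breakpoints, and we can find $\rho$ by solving a linear inequality on each piece.
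\end{proof}

\subsection{Summing the Loss Over Agents}
\label{sec:sum}

\begin{lemma}
\label{lem:five}
If $n\ge5$ is odd, we can compute in polynomial time a close integral assignment with loss at most $\tau(n)$.
\end{lemma}
\begin{proof}
Take $y$ from Lemma~\ref{lem:stop}, and let $a$ be drawn from a layered lottery for $y$. By \eqref{eq:invariants} and Lemma~\ref{lem:close}, every outcome is close. We output an outcome of least loss, so it is enough to show that $\E[\loss(a)]\le\tau(n)$.

Write $\eps_i\defeq\eps_i(y)$ and $g\defeq\gain(y)$. By \eqref{eq:invariants}, we have $g\le1/4$ and
\begin{equation}
\label{eq:sums}
\sum_{i=1}^n\eps_i^+\le\frac25g,\qquad
\sum_{i=1}^n\eps_i^-=g,\qquad
\sum_{i=1}^n\eps_i^2\le\Big(\frac25g\Big)^2+g^2=\frac{29}{25}g^2.
\end{equation}
Consequently,
\begin{equation}
\label{eq:total-square}
\sum_{i=1}^n\frac{(1+\eps_i)^2}4\le\frac n4-\frac3{10}g+\frac{29}{100}g^2\le\frac n4.
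\end{equation}
Since $n\ge5$, we also have $\tau(n)\ge n/4-1/20$. We consider the three alternatives of Lemma~\ref{lem:stop}.
\begin{enumerate}
\item $g=1/4$: By \eqref{eq:square} and \eqref{eq:total-square},
\[
\E[\loss(a)]\le\frac n4-\frac3{40}+\frac{29}{1600}=\frac n4-\frac{91}{1600}<\frac n4-\frac1{20}.
\]

\item $\eps_j=F_j(y)$ for some $j$: Then $0\le\eps_j\le\frac25g\le1/10$. By \eqref{eq:linear}, agent $j$ contributes at most $2\eps_j\le1/5$ to the expected loss. Her term in \eqref{eq:total-square} is at least $1/4$, so by \eqref{eq:square} the other agents contribute at most $(n-1)/4$. The total is at most $n/4-1/20$.

\item $y=y^*$: Apply Lemma~\ref{lem:lower-layers} to each agent $i$ with $\ell=\ell_i$. Summing, and using \eqref{eq:aligned} and \eqref{eq:sums}, we get
\begin{align*}
\E[\loss(a)]&\le\frac{(n-1)^2}{4n}+\frac{n-1}{2n}+\frac6{25}g-\frac25g+\frac{29}{100}g^2\\
&=\frac{n^2-1}{4n}-\frac{g(16-29g)}{100}\le\tau(n).
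\end{align*}
\end{enumerate}
So the expected loss is at most $\tau(n)$ in every case.
\end{proof}

\subsection{Three Agents}
\label{sec:three}

The main case of the next lemma is a path with two items, for which the bound $2/3$ is due to Wu and Zhou \cite[Theorem~4.1]{wz24}. We give a proof because we also need closeness.

\begin{lemma}
\label{lem:three}
If $n=3$ and the graph is acyclic, we can compute in polynomial time a close integral assignment with loss at most $2/3$.
\end{lemma}
\begin{proof}
Scale the values of each non-isolated agent so that her largest value is 1. This does not decrease the loss of any assignment, and it does not affect closeness.

If there is at most one item, Lemma~\ref{lem:parity} gives $\sum_e\dist{\xhat_e}\le1$, and we apply Theorem~\ref{thm:lottery}(ii) with $k=1$.

Otherwise, since every item has degree at least 2 and there is no cycle, the graph is a path through three agents and two items. Each item has one ticket. Label the path $1,c,2,c',3$ so that $u_{1,c}=u_{2,c}=u_{3,c'}=1$. Put
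\[
\alpha\defeq\xhat_{1,c},\qquad\beta\defeq u_{2,c'},\qquad\gamma\defeq\xhat_{3,c'},\qquad
r\defeq\beta(1-\gamma),\qquad s\defeq(1-\beta)\gamma.
\]
Then $u_2(\xhat)=1-\alpha+r$. The four integral assignments have the following losses.
\begin{center}
\begin{tabular}{ll}
\toprule
Agent 2's tickets & Loss\\
\midrule
both & $L_1=\alpha+\gamma$\\
neither & $L_2=1-\alpha+r$\\
only $c$ & $L_3=\alpha+(r-\alpha)^+=\max(\alpha,r)$\\
only $c'$ & $L_4=\gamma+(1-\alpha-\beta\gamma)^+=\max(\gamma,\,1-\alpha+s)$\\
\bottomrule
\end{tabular}
\end{center}
Suppose all four exceed $2/3$. The formula for $L_3$ leaves two cases.
\begin{enumerate}
\item $\alpha>2/3$: Then $L_2>2/3$ gives $r>1/3$, so $\gamma<2/3$. Now $L_4>2/3$ gives $s>1/3$. This contradicts $rs=\beta(1-\beta)\gamma(1-\gamma)\le1/16$.
\item $r>2/3$: Then $\gamma<1/3$, so $L_4=1-\alpha+s$. Also, $r+s$ is a convex combination of $1-\gamma$ and $\gamma$, so $r+s\le1-\gamma$. Hence, $L_1+L_4+r=1+\gamma+r+s\le2$. But each of the three terms on the left exceeds $2/3$, a contradiction.
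\end{enumerate}
So one of the four assignments has loss at most $2/3$. It is close: an agent who lacks a ticket of value 1 falls short by at most $2/3$, and any other agent lacks at most one ticket, with which she would have a ticket on each of her edges.
\end{proof}

Lemmas~\ref{lem:five} and~\ref{lem:three} together prove Theorem~\ref{thm:odd}.

\section{Conclusion}
\label{sec:conclusion}

For additive mixed manna and arbitrary weights, the worst-case PROP-subsidy is exactly $\tau(n,m)$. It does not increase if we also require fPO, PROP1, and a polynomial running time, or if we replace the proportional shares by the values in an arbitrary fractional allocation.

Our guarantee concerns the worst case. Minimizing the subsidy of a given instance is NP-hard, since for two identical agents, deciding whether zero subsidy suffices is the \textsc{Partition} problem.

For odd $n$, our bound on the expected total subsidy of the lottery in Theorem~\ref{thm:bobw} is $n/4$, and the rebalancing step that saves the last $1/(4n)$ need not preserve proportionality in expectation. We do not know whether an ex-ante proportional lottery can always achieve expected subsidy $\tau(n)$. It would also be interesting to know which non-additive valuations admit similar bounds. Our analysis depends on additivity through the layer decomposition \eqref{eq:layers}.

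\end{document}
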